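\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Hom}{Hom}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}

\title{Rigidity in $3$-space with $O(\sqrt n)$ locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every $n$-vertex graph that is generically rigid in $3$-space has an infinitesimally rigid realization on at most $28\sqrt n$ distinct points. The order of magnitude is optimal, which settles a problem of Adiprasito and Nevo. We deduce this from the fact that a bounded amount of genericity suffices in dimension three: if no point of a configuration lies on a surface of degree at most $5$ defined over the field of the other points, then every graph has its generic rank at that configuration. In particular, all generically $3$-rigid graphs can be realized rigidly on one fixed curve. This strengthens the recently proved maximality conjecture of Graver.
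\end{abstract}
\maketitle

\section{Introduction}
By the work of Gluck and of Asimow and Roth \cite{Gluck,AR}, a graph with one infinitesimally rigid realization in $\R^d$ is infinitesimally rigid whenever the coordinates of its vertices are algebraically independent. Such graphs are called \emph{generically $d$-rigid}. Adiprasito and Nevo \cite{AN} asked how much of this genericity is really needed, and proposed to measure it by the number of distinct points used.

For $n>d$, let $c_d(n)$ be the least size of a set $A\subseteq\R^d$ such that every generically $d$-rigid graph $G$ with $d<|V(G)|\le n$ has an infinitesimally rigid realization $f:V(G)\to A$. For triangulated $2$-spheres, $76$ points of $\R^3$ suffice \cite{AN}, but $c_d(n)$ is unbounded for all $d\ge2$ \cite{FJ,AN}. Kir\'aly \cite{Kiraly} proved that $c_2(n)=\Theta(\sqrt n)$. The last problem in \cite{AN} asks for the growth of $c_3(n)$. We determine it.

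\begin{theorem}\label{thm:main}
For all $n\ge4$ we have $\sqrt{2n}-2\le c_3(n)\le 28\sqrt n$.
\end{theorem}

The lower bound comes from a construction of Fekete and Jord\'an \cite{FJ}. For the upper bound, the interpolation argument of \cite{AN}, applied to the vertices of small degree, gives only $O(n^{3/4})$. The difficulty is that the bad positions of a vertex of large degree may form a surface of large degree. We show that it is nevertheless enough for all vertices to avoid surfaces of degree five.

\begin{definition}
For a finite set $V$, a map $f:V\to\R^3$ and $v\in V$, let $k_v$ be the field generated over $\Q$ by the coordinates of the points $f(w)$, $w\ne v$. We call $f$ \emph{$D$-generic} if, for every $v$, no nonzero polynomial in three variables of degree at most $D$ with coefficients in $k_v$ vanishes at $f(v)$.
\end{definition}

\begin{theorem}[Bounded genericity]\label{thm:generic}
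If $f:V\to\R^3$ is $5$-generic, then the rigidity matrix of every graph on $V$ has its generic rank at $f$.

More generally, let $\mathcal M$ be any matroid on the edges of the complete graph on $V$ in which every copy of $K_5$ is a circuit. Then every $\mathcal M$-independent set of edges is independent in the rigidity matrix at $f$.
\end{theorem}

A $5$-generic configuration may have just one parameter for each vertex, and this is what we use.

\begin{corollary}\label{cor:curve}
Let $\gamma(t)=(t,t^6,t^{31})$. For every generically $3$-rigid graph on at least four vertices there are integers $0\le t_v\le31\deg(v)$ such that $v\mapsto\gamma(t_v)$ is infinitesimally rigid.
\end{corollary}

In arbitrary dimension, a much simpler argument gives an exponent independent of $d$.

\begin{theorem}\label{thm:d}
For every fixed $d$ we have $c_d(n)=O(n^{2/3})$.
\end{theorem}

For algebraically independent coordinates, the second part of Theorem~\ref{thm:generic} amounts to Graver's maximality conjecture \cite{Graver}. Clinch, Jackson and Tanigawa \cite{CJT1,CJT2} proved its analog for the cofactor matroid, and the conjecture itself was recently proved in \cite{Max}. We claim no priority for that case. We use neither the result of \cite{Max} nor its proof, and have not compared the two arguments. Theorem~\ref{thm:main} requires the extension to points on a curve.

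Vertices of degree five are the classical obstacle to induction in dimension three \cite{TW}. As in \cite{CJT1}, we deal with them by excluding certain special motions of their five neighbors. The role of quadrics goes back to Bolker and Roth \cite{BR}. Our proof only varies vertices of degree at most seven, one at a time, which is why bounded genericity suffices.

\textbf{Outline}: Section~\ref{sec:prelim} contains notation and linear algebra. Section~\ref{sec:all} proves Theorem~\ref{thm:d} and the lower bound. The main work is in Section~\ref{sec:five}. From it we derive Theorem~\ref{thm:generic}, Corollary~\ref{cor:curve} and Theorem~\ref{thm:main} in Section~\ref{sec:three}. Section~\ref{sec:conclude} lists open problems.

\section{Preliminaries}\label{sec:prelim}
Fix a $5$-generic map $f:V\to\R^3$. Put $W=\C^4$ and $p_v=(1,f(v))\in W$. Graphs have their vertices in $V$, and $K_N$ is the complete graph on $N$. A \emph{quadric} is a quadratic form on $W$. It is \emph{reducible} if it is a product of two linear forms.

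\subsection{Genericity}
No nonzero form of degree at most $5$ over $k_v$ vanishes at $p_v$. Applying this to minors gives:

\begin{lemma}\label{lem:rank}
Let $Y(x)$ be a matrix of linear forms over $k_v$, possibly with one additional row of quadrics over $k_v$. If $Y(p_v)$ has rank at most $3$, then the rank of $Y(x)$, $x\in W$, is maximal at $p_v$.
\end{lemma}

Substituting one point at a time, we also see that a nonzero rational polynomial that is homogeneous of degree at most $5$ in each point does not vanish at $(p_v)_{v\in V}$.

\begin{lemma}\label{lem:gp}
{\rm(a)} Any four of the $p_v$ are linearly independent.

{\rm(b)} For $A,B\subseteq V$, the quadrics that vanish on $A\cup B$ and are singular on $A\cap B$ form a space of dimension at most $\max(0,10-|A|-|B|)$. If $A\cap B\ne\emptyset$, then $10$ can be replaced by $9$.

{\rm(c)} For distinct pairs $ij$ avoiding a vertex $b$, any two of the trivectors $p_b\wedge p_i\wedge p_j$ are independent. So are any three, unless the three pairs have a common vertex.
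\end{lemma}
\begin{proof}
Parts (a) and (c) hold for generic points, and are expressed by minors of degree at most $3$ in each point. Likewise, minors of degree at most $4$ show that up to ten points impose independent conditions on quadrics, and that up to six further points impose independent conditions on the $6$-dimensional space of quadrics singular at $p_j$. This gives (b) if $|A\cap B|\le2$. A nonzero quadric singular at three of the points is a double plane, and contains no fourth point.
\end{proof}

\subsection{Rigidity}
A \emph{velocity} assigns to each vertex $v$ a linear form $u_v\in W^*$ with $u_v(p_v)=0$. A pair $vw$ defines the functional
\[[vw](u)=u_v(p_w)+u_w(p_v).\]
Writing $u_v(1,z)=\langle a(v),z-f(v)\rangle$ identifies these functionals, up to sign, with the usual edge constraints of the rigidity matrix.

For a graph $H$, let $\Lambda(H)$ be the span of its edge functionals. Their common kernel $M(H)$ is the space of \emph{motions}. We call $H$ \emph{independent} if these functionals are independent. If $\deg(v)\le3$, every motion of $H-v$ extends to $H$. If $\deg(v)\ge3$, the extension is unique when it exists, and the motions that extend have codimension at most $\deg(v)-3$ in $M(H-v)$. Equality holds exactly when the edges at $v$ are independent modulo $\Lambda(H-v)$. Note that $M(H-v)$ is defined over $k_v$.

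A velocity is \emph{affine on} a set $X$ if there is a bilinear form $L$ with $u_j=L(p_j,\cdot)$ for all $j\in X$. It is \emph{trivial on} $X$ if $L$ can be taken skew-symmetric, which is equivalent to being a motion of $K_X$. If $T$ is a triangle of $H$, every motion of $H$ differs by a unique trivial motion from one that vanishes on $T$.

Given a set $A$ of four vertices, each velocity $u$ determines a unique $L$ with $u_a=L(p_a,\cdot)$ for $a\in A$. We put
\begin{equation}\label{eq:qy}
q(x)=L(x,x),\qquad y_j(x)=u_j(x)+L(x,p_j).
\end{equation}
These forms depend linearly on $u$, which we sometimes show as a subscript, and they are unchanged by adding trivial motions. The quadric $q$ vanishes on $A$, and $q=0$ exactly when $u$ is trivial on $A$. We have $y_j(p_a)=[aj]$ for $a\in A$, where $[aa]=0$. Moreover,
\begin{equation}\label{eq:zero}
\text{if $y_j=0$, then $q(p_j)=0$, and $q$ is singular at $p_j$ if also $j\in A$.}
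\end{equation}

\subsection{Linear families of maps}
We use the elementary fact that in a linear space of maps of rank at most one, either all images lie in one line or all kernels contain one hyperplane.

Let $F,Y$ be finite-dimensional complex vector spaces. Let $u\mapsto y_u\in\Hom(W,Y)$ and $u\mapsto q_u$ be linear maps on $F$, where $q_u$ is a quadric. The \emph{rank of $y$ at $x$} is the dimension of $I(x)=\{y_u(x):u\in F\}$. The \emph{rank of $(y,q)$ at $x$} is the rank of $u\mapsto(y_u(x),q_u(x))$. Part (a) below is standard for spaces of matrices of bounded rank; see \cite{EH}.

\begin{lemma}\label{lem:linear}
Suppose that both ranks are maximal at $x_0\ne0$. Put $I=I(x_0)$, $r=\dim I$ and $F'=\{u:y_u(x_0)=0\}$.

{\rm(a)} We have $y(F')\subseteq\Hom(W/\C x_0,I)$.

\noindent Suppose further that $(y,q)$ also has rank $r$ at $x_0$.

{\rm(b)} For $u\in F'$, the quadric $q_u$ vanishes on $\ker y_u$. Thus $q_u=0$ if $y_u=0$, and $q_u$ is reducible if $y_u$ has rank one.

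{\rm(c)} Assume either that $r=3$ and $\dim y(F')\ge7$, or that $r=2$, $\dim y(F')\ge2$ and $y(F')$ contains a map of rank two. Then $y(F)\subseteq\Hom(W,I)$, and there is a linear map $m:W\to I^*$ with
\[q_u(x)=\langle m(x),y_u(x)\rangle\qquad(u\in F,\ x\in W).\]
The annihilator $y(F)^\perp\subseteq I^*\otimes W$ has dimension at most $2$ if $r=3$, and at most $4$ if $r=2$.
\end{lemma}
\begin{proof}
(a) For $u\in F'$ and $\varepsilon\ne0$ we have $y_u(x)\in I(x_0+\varepsilon x)$. By maximality this space tends to $I$ as $\varepsilon\to0$.

(b) The linear space $\ker y_u$ contains $x_0$, so both ranks equal $r$ at its general point $x$. There $y_u(x)=0$ implies $q_u(x)=0$.

(c) We claim that evaluation at a general $x$ maps $y(F')$ onto $I$. For $r=2$ this follows from the fact on maps of rank one, applied to the evaluation maps. For $r=3$, the annihilator of $y(F')$ in $I^*\otimes(W/\C x_0)$ has dimension at most $2$. It therefore cannot contain nonzero tensors $\alpha\otimes x$ for three independent vectors $x$, and the claim follows.

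Hence $I(x)=I$ for general $x$, and $y(F)\subseteq\Hom(W,I)$. The bounds on $y(F)^\perp$ follow from $\dim y(F)=\dim y(F')+r$.

Outside $Z=\{x:I(x)\ne I\}$ the required identity determines $m(x)$ uniquely, as a regular function that is homogeneous of degree one. It remains to show that $Z$ has codimension at least two, since then $m$ extends to $W$ and is linear. The set $Z$ is the union of the spaces $W_\alpha=\{x:\alpha\otimes x\in y(F)^\perp\}$ over $0\ne\alpha\in I^*$. For $r=3$ it spans at most two dimensions.

Let $r=2$. If $\dim W_\alpha\ge3$, all forms $\alpha\circ y_u$ are multiples of one form, which is nonzero at $x_0$. Then $\alpha\circ y_u=0$ for $u\in F'$, contrary to the presence of a map of rank two. So $\dim W_\alpha\le2$ for all $\alpha$, and we are done if equality holds for only finitely many $\alpha$ up to scaling. Suppose it holds for three pairwise independent $\alpha_1,\alpha_2,\alpha_3$. Then $y(F)^\perp=\alpha_1\otimes W_{\alpha_1}\oplus\alpha_2\otimes W_{\alpha_2}$, which forces $W_{\alpha_3}\subseteq W_{\alpha_1}\cap W_{\alpha_2}$. The three spaces thus coincide, and $Z=W_{\alpha_1}$.
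\end{proof}

\section{All $d$-rigid graphs}\label{sec:all}
Suppose a graph is infinitesimally rigid on some set of at most $c$ points. The relevant minor is then a nonzero polynomial in these points, so the graph can be realized rigidly in any set of $c$ points with algebraically independent coordinates. As noted in \cite{AN}, we may therefore bound $c_d(n)$ one graph at a time.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We follow \cite{FJ,AN}, and may assume $n\ge10$. Take a generically $3$-rigid graph on $m$ vertices, with $m$ maximal subject to $\binom{m+1}2\le n$. For each pair of its vertices add a new vertex of degree three whose neighbors include that pair. The result is generically rigid and has at most $n$ vertices. In an infinitesimally rigid realization, the neighbors of a vertex of degree three are at distinct points. So at least $m\ge\sqrt{2n}-2$ points are needed.
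\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
We sharpen the interpolation argument of \cite{AN} by a parameter count in the style of Nechiporuk \cite{Nec}. We may assume that the graph is minimally $d$-rigid. Fix a realization and a maximal minor $P$ of the rigidity matrix that is nonzero there. Let $A$ consist of $N=(d+1)b^2+1$ points with algebraically independent coordinates.

Let $\deg(v)\le b$, and regard $P$ as a function of the position of $v$ alone. Eliminating the constant rows writes it as the determinant of a matrix of affine functions of size at most $b\times b$. So it is a nonzero polynomial over a field of transcendence degree at most $(d+1)b^2$. If it vanished on $A$, we would get $dN\le(d-1)N+(d+1)b^2$, which is false.

We can thus move the vertices of degree at most $b$ into $A$ one after another, keeping $P\ne0$. Fewer than $2dn/b$ vertices remain. Take $b=\lceil n^{1/3}\rceil$.
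\end{proof}

\section{Motions of five points}\label{sec:five}
We return to the $5$-generic configuration of Section~\ref{sec:prelim}. First we list the ways in which a vertex of degree four or five can impose too few conditions.

\begin{lemma}\label{lem:reducible}
Let $F$ be a space of velocities that are affine on a five-element set $X$ and whose quadrics are all reducible. Then there is a partition $X=T\cup\{b,c\}$ such that, up to a trivial motion, every $u\in F$ has the form $u_j=\pi(p_j)\ell_u$ on $X$. Here $\pi$ is a fixed equation of the plane through $T$, and $\ell_u(p_b)=\ell_u(p_c)=0$.
\end{lemma}
\begin{proof}
One factor of each quadric vanishes at three points of $X$, and the other at the remaining two. A vector space is not a finite union of proper subspaces, so one triple $T$ serves for all $u$. Thus $q_u=\pi\ell_u$, and after subtracting a skew form we have $L(x,x')=\pi(x)\ell_u(x')$.
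\end{proof}

\begin{lemma}\label{lem:cone}
Let $v$ be a vertex of $H$ with neighborhood $N$, where $|N|\in\{4,5\}$. Let $F\subseteq M(H-v)$ be a subspace defined over $k_v$, in which the motions extending to $H$ have codimension at most $|N|-4$. Then {\rm(i)} holds, or $|N|=5$ and one of {\rm(ii)--(iv)} holds.
\begin{itemize}
\item[(i)] There are four vertices of $N$ on which all of $F$ is trivial.
\item[(ii)] The elements trivial on $N$ have codimension at most one in $F$, and no other element of $F$ extends to $H$.
\item[(iii)] There are a partition $N=T\cup\{b,c\}$ and a scalar $\zeta\ne0$ such that, modulo trivial motions, the restrictions of $F$ to $N$ are exactly the velocities
\[u|_T=0,\quad u_b=\ell,\quad u_c=\zeta\ell,\qquad\text{where }\ell(p_b)=\ell(p_c)=0.\]
\item[(iv)] All of $F$ is affine on $N$, and its space of quadrics has dimension at least two and contains an irreducible quadric.
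\end{itemize}
\end{lemma}
\begin{proof}
Choose four vertices $A\subseteq N$. An extension must have $u_v=-L(\cdot,p_v)$. If $N=A$, it exists exactly when $q(p_v)=0$. This holds on all of $F$, so $q=0$ by genericity.

Let $N=A\cup\{w\}$, and put $\ell=u_w-L(p_w,\cdot)$. Then
\begin{equation}\label{eq:cone}
u\text{ extends to }v\iff q(p_v)=\ell(p_v)=0,
\end{equation}
and $u$ is trivial on $N$ exactly when $(q,\ell)=0$. If the pairs $(q_u,\ell_u)$ span at most one dimension, genericity gives (ii). Assume they span more. If $\ell=0$ on $F$, we have (iv), or else (iii) by Lemma~\ref{lem:reducible}.

Otherwise we use the identity $q_u\ell_{u'}=q_{u'}\ell_u$ for $u,u'\in F$, given by Lemma~\ref{lem:rank}. It shows that $\ell_u$ determines $q_u$, so $\dim\ell(F)\ge2$, and then that $q_u=m\ell_u$ for a fixed linear form $m$. Subtracting a trivial motion gives $L(x,x')=m(x)\ell_u(x')$. Hence $u_j=c_j\ell_u$ on $N$, for constants $c_j$ that are not all zero. Each $\ell_u$ vanishes at the points with $c_j\ne0$, so there are one or two such points. These cases give (i) and (iii).
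\end{proof}

The next proposition rules out (iii) and (iv) for the full space of motions of a graph. Its two parts have to be proved together.

\begin{proposition}\label{prop:key}
Let $H$ be a graph and $X$ a set of five of its vertices.

{\rm(P)} Suppose that $X=T\cup\{a,c\}$, that $T$ is a triangle of $H$, and that all motions of $H$ vanishing on $T$ satisfy $u_c(p_a)=0$. Then these motions all vanish at $a$, or they all vanish at $c$.

{\rm(A)} Suppose that all motions of $H$ are affine on $X$. Then they are all trivial on $X$, or there is a set $R$ of four vertices outside $X$ such that $[rj]\in\Lambda(H)$ for all $r\in R$ and $j\in X$.
\end{proposition}

In the second outcome of (A), the quadric of every motion vanishes on the nine points $X\cup R$, by \eqref{eq:zero}. So in both outcomes these quadrics span at most one dimension.

The proof occupies the rest of this section. Take a counterexample $(H,X)$ with the fewest vertices, preferring one to (P) in case of a tie. Let $\sum_{j\in X}\mu_jp_j=0$ be the linear dependence on $X$; all $\mu_j$ are nonzero. Put
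\[\sigma(u)=\sum_{j\in X}\mu_ju_j(\xi),\]
with $\xi\in W$ chosen as follows. For (P), take $\xi=p_a$. Then $\sigma$ vanishes on trivial motions, and equals $\mu_cu_c(p_a)$ if $u|_T=0$. For (A), note that $u$ is affine on $X$ exactly when $\sum\mu_ju_j=0$. There are finitely many graphs $\Gamma$ with $X\subseteq V(\Gamma)\subseteq V$. So we can take $\xi\in\Q^4$ such that $\sigma\in\Lambda(\Gamma)$ only if all motions of $\Gamma$ are affine on $X$.

In both cases the hypothesis reads $\sigma\in\Lambda(H)$, and $\sigma$ is defined over $k_v$ for every $v\notin X$. Deleting redundant edges, and keeping those of $T$ in case (P), we may assume that $H$ is independent. By minimality, for $v\notin X$,
\begin{equation}\label{eq:min}
\text{no graph $\Gamma$ on $V(H)\setminus\{v\}$ satisfies $\sigma\in\Lambda(\Gamma)\subseteq\Lambda(H)$.}
\end{equation}
Indeed such a graph, with $K_T$ added in case (P), would be a smaller counterexample.

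In particular $\sigma\notin\Lambda(H-v)$, so not all motions of $H-v$ extend, and $\deg(v)\ge4$. The motions of $H$ restrict to a subspace of codimension $\deg(v)-4$ in the hyperplane
\[F_v=M(H-v)\cap\ker\sigma\]
of $M(H-v)$. Call a vertex \emph{light} if it lies outside $X$ and has degree at most five. We will show that light vertices have neighbors of large degree, and then count edges.

\subsection{Light vertices}
\begin{lemma}\label{lem:light}
Every light vertex $v$ has degree five, and $F_v$ satisfies {\rm(iv)} of Lemma~\ref{lem:cone}.
\end{lemma}
\begin{proof}
We exclude the other cases of that lemma. In case (i), let $\Gamma$ be $H-v$ with all edges on the four vertices added. These edges are not all in $\Lambda(H-v)$, since $H$ is independent. So $M(\Gamma)=F_v$, contradicting \eqref{eq:min}. In case (ii), the motions of $H-v+K_N$ are exactly the restrictions of the motions of $H$, again contradicting \eqref{eq:min}.

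In case (iii), write $N=T'\cup\{b,b'\}$ and $\Gamma_0=H-v+K_{T'}+bb'$. The three functionals $\rho_t=[tb']-\zeta[tb]$, $t\in T'$, vanish on $F_v$, which has codimension at most one in $M(\Gamma_0)$. If some $\rho_t$ is nonzero on $M(\Gamma_0)$, choose such a $t$; its kernel there is $F_v$. Otherwise choose any $t$. In either case all three functionals vanish on the motions of $\Gamma=\Gamma_0+tb+tb'$. One of these motions is the element $u^*\in F_v$ for which $\ell$ is an equation of the plane through $t,b,b'$.

Let $\pi$ be an equation of the plane through $T'$. A motion of $\Gamma$ vanishing on $T'$ satisfies $u_{b'}-\zeta u_b=\kappa\pi$ for a scalar $\kappa$. Evaluating at $p_b$ and $p_{b'}$ and using $[bb']=0$ gives
\[\kappa\,\bigl(\zeta\pi(p_b)-\pi(p_{b'})\bigr)=0.\]
If the second factor is nonzero, all these motions have $\kappa=0$ and hence $u_{b'}(p_b)=0$. As $u^*$ is nonzero at both $b$ and $b'$, the smaller graph $\Gamma$ violates (P).

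If the second factor is zero, the dependence $\sum_{j\in N}\nu_jp_j=0$ has $\nu_b=-\zeta\nu_{b'}$. Write $T'=\{t,s,s'\}$. On $M(\Gamma)$ we have
\[\sum_{j\in N}\nu_ju_j(p_s)=\sum_{j\in N}\nu_j[sj]=\nu_{b'}\rho_s=0.\]
So the motions vanishing on the triangle $\{t,b,b'\}$ satisfy $u_{s'}(p_s)=0$. Since $[sb]$ and $[s'b]$ are nonzero on $u^*$, the graph $\Gamma$ again violates (P).
\end{proof}

\subsection{Neighbors of degree at most six}
\begin{lemma}\label{lem:six}
No light vertex has a neighbor outside $X$ of degree at most six.
\end{lemma}
\begin{proof}
Let $v$ be light and let $w$ be such a neighbor. Let $A$ be the set of the other four neighbors of $v$, and $B$ the set of the other neighbors of $w$. Then $|B|\in\{4,5\}$, and $A$ and $B$ may intersect. Put
\[H'=H-v-w,\qquad F=M(H')\cap\ker\sigma,\]
and define $q$ and $y=(y_j)_{j\in B}$ by \eqref{eq:qy}.

Let $F^0\subseteq F$ consist of the elements that extend to $H-v$. An extension lies in $F_v$, so it is affine on $A\cup\{w\}$ and has $u_w=L(p_w,\cdot)$. Therefore
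\begin{equation}\label{eq:local}
F^0=\{u\in F:y_u(p_w)=0,\ q_u(p_w)=0\}.
\end{equation}
This space has codimension at most $|B|-3\le2$ in $F$. By Lemma~\ref{lem:rank}, the ranks of $y$ and of $(y,q)$ are maximal at $p_w$.

By Lemma~\ref{lem:light}, $q(F^0)$ has dimension at least two and contains an irreducible quadric. Apply \eqref{eq:zero} and Lemma~\ref{lem:gp}(b) to $A\cup\{w\}$ and a subset of $B$. We find that
\begin{equation}\label{eq:four}
\text{at most three of the $y_j$ are identically zero on $F^0$.}
\end{equation}
So $y$ has positive rank. By Lemma~\ref{lem:linear}(a,b), the two ranks are not both one. Hence $(y,q)$ has rank two, $|B|=5$, and there are two cases.

\medskip
\textbf{Case 1: $y$ has rank one.}
By \eqref{eq:four}, the evaluation maps $u\mapsto y_u(x)$ have no common kernel of codimension one. So they have a common image:
\begin{equation}\label{eq:rankone}
y_j=c_j\eta\qquad(j\in B),
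\end{equation}
where $c_j\in k_w$ are constants and $\eta=\eta_u\in W^*$. At least two $c_j$ are nonzero. There is no linear form $m$ with $c_j=m(p_j)$ for all $j\in B$. Otherwise $u_j=m(p_j)\eta-L(\cdot,p_j)$ would be affine on $B$, and by \eqref{eq:cone} the space $F^0$ would have codimension at most one.

We next replace the constraint $\sigma$ by edges. Condition \eqref{eq:rankone} is equivalent to the vanishing of the functionals $\sum_j\omega_j[aj]$, where $a\in A$ and $\sum_j\omega_jc_j=0$. If one of them is nonzero on $M(H')$, its kernel there is $F$, and we fix the corresponding $a$. Otherwise fix any $a\in A$. Let $\Gamma$ be $H'$ with all edges from $a$ to $B\setminus\{a\}$ added. In either case \eqref{eq:rankone} holds on all of $M(\Gamma)$, and $M(\Gamma)$ contains every $u\in F$ with $\eta(p_a)=0$.

Suppose some motion of $\Gamma$ has $q=0$ and $\eta\ne0$. Consider the motions of $\Gamma+K_A$ that vanish on a triangle in $A$. They have $L=0$, so $u_j=c_j\eta$ on $B$. Take distinct $j,j'$ with $c_j,c_{j'}\ne0$. One of these motions is nonzero at both $j$ and $j'$, so $j,j'\notin A$. All of them satisfy $\eta(p_{j'})=0$, hence $u_j(p_{j'})=0$. This is a smaller counterexample to (P).

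Consequently $\eta=\lambda(q)$ on $M(\Gamma)$, for a linear map $\lambda$ on $q(M(\Gamma))$ defined over $k_w$. Let $\Gamma'$ be $\Gamma$ together with $w$ and its edges to $B$. A motion of $\Gamma'$ satisfies
\[u_w(p_j)-L(p_w,p_j)=-c_j\eta(p_w)\qquad(j\in B).\]
Since the $c_j$ are not the values of a linear form, $\eta(p_w)=0$ and $u_w=L(p_w,\cdot)$. So all motions of $\Gamma'$ are affine on $A\cup\{w\}$. As $\dim q(F^0)\ge2$, some $u\in F^0$ has $\eta(p_a)=0$ and $q_u\ne0$, and it extends to $\Gamma'$. The graph $\Gamma'$ is smaller than $H$, so (A) gives four further vertices $R$ on which $q_u$ vanishes.

Let $Q_1,Q_2$ be a basis over $k_w$ of the pencil of quadrics through $A\cup R$. Up to scaling,
\[q_u=Q_2(p_w)Q_1-Q_1(p_w)Q_2.\]
This quadric vanishes at $p_w$, so it is not a multiple of one defined over $k_w$. Hence $q(M(\Gamma))$, which is defined over $k_w$, contains the whole pencil. Since $\eta_u(p_w)=0$, the cubic $Q_2\lambda(Q_1)-Q_1\lambda(Q_2)$ vanishes at $p_w$, and so it is zero. The $Q_i$ pass through eight of our points and are thus irreducible, so $\lambda(Q_1)=\lambda(Q_2)=0$. By \eqref{eq:zero} and \eqref{eq:rankone}, both $Q_i$ vanish on $A\cup B$ and are singular on $A\cap B$. This contradicts Lemma~\ref{lem:gp}(b).

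\medskip
\textbf{Case 2: $y$ has rank two.}
By Lemma~\ref{lem:linear}(b), the space $y(F^0)$ has dimension at least two and contains a map of rank two. So part (c) applies: all $y_u$ take values in a two-dimensional space $I$, and $q_u(x)=\langle m(x),y_u(x)\rangle$. The map $m:W\to I^*$ is onto, since some $q_u$ is irreducible. Subtract a trivial motion from each $u\in F$ so that $L(x,x')=\langle m(x'),y_u(x)\rangle$. Then
\begin{equation}\label{eq:ranktwo}
u_a=\langle m(\cdot),y_u(p_a)\rangle\quad(a\in A),\qquad
u_j=\langle\beta_j,y_u(\cdot)\rangle\quad(j\in B),
\end{equation}
for constants $\beta_j\in I^*$. Let $J=\{j\in B:\beta_j=0\}$. We have $|J|\le3$, since otherwise a subspace of codimension at most one in $F$ would extend by $u_w=0$.

The annihilator $E=y(F)^\perp$ has dimension at most four. It contains the tensors
\begin{equation}\label{eq:tensors}
m(p_a)\otimes p_a\quad(a\in A),\qquad\beta_j\otimes p_j\quad(j\in B).
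\end{equation}

We claim that $A\cap B=\emptyset$. For $j\in A\cap B$, comparing the two formulas in \eqref{eq:ranktwo} gives $\beta_j\otimes x-m(x)\otimes p_j\in E$ for all $x$. Suppose $\beta_j\ne0$. Modulo $I^*\otimes p_j$, these tensors span $\beta_j\otimes(W/\C p_j)$. Together with $\beta_j\otimes p_j$ and a tensor $m(p_a)\otimes p_a$ with $m(p_a)\notin\C\beta_j$, they span at least five dimensions, which is impossible. So $A\cap B\subseteq J$, and $I^*\otimes p_j\subseteq E$ for $j\in A\cap B$. But \eqref{eq:tensors} also provides nonzero tensors at two vertices of $B\setminus J$ and at one of $A\setminus\{j\}$. These are independent modulo $I^*\otimes p_j$, so again $\dim E\ge5$. This proves the claim.

The tensors \eqref{eq:tensors} thus belong to distinct vertices. Any four nonzero ones are independent, and five nonzero ones are dependent only if their first factors are all proportional. The $m(p_a)$ span $I^*$, so at most four of the tensors are nonzero. It follows that $|J|=3$, and that we can label $A=\{a_1,\dots,a_4\}$ so that $m(p_{a_1})=m(p_{a_2})=0$. The space $E$ is spanned by the tensors at the four vertices of $\{a_3,a_4\}\cup(B\setminus J)$.

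On the basis of $W$ formed by these four points, the values of $y_u$ can therefore be chosen freely in four given lines. For $i=3,4$, choose $u^i\in F$ for which the only nonzero value is at $a_i$. By \eqref{eq:ranktwo} and Lemma~\ref{lem:gp}(a), $u^i$ vanishes on $J$ and is nonzero at $a_i$ and at $a_1$. Also $u^4$ vanishes at $a_3$. Every $u\in F$ that vanishes on $J$ satisfies
\[u_{a_3}(p_{a_1})=u_{a_4}(p_{a_1})=0.\]

Consider the motions of $\Gamma_1=H'+K_J$ that vanish on $J$. Those in $F$ form a subspace of codimension at most one. If all of them satisfy $u_{a_3}(p_{a_1})=0$, then $u^3$ shows that $\Gamma_1$ violates (P). Otherwise this equation cuts out exactly those in $F$. In that case, add the three edges from $a_3$ to $J$. All motions of the new graph lie in $F$, and $u^4$ is one of them, so this graph violates (P).
\end{proof}

\subsection{Neighbors of degree seven}
\begin{lemma}\label{lem:seven}
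A vertex outside $X$ of degree seven has at most five light neighbors.
\end{lemma}
\begin{proof}
Suppose $w\notin X$ has light neighbors $v_1,\dots,v_6$ and one further neighbor $z$. By Lemma~\ref{lem:six} the $v_i$ are pairwise nonadjacent. Let $A_i$ be the set of neighbors of $v_i$ other than $w$. Let $L_i,q_i$ be the forms associated with $A_i$, and let $\ell_i=u_w-L_i(p_w,\cdot)$. Put
\[H'=H-\{v_1,\dots,v_6\},\qquad M'=M(H')\cap\ker\sigma.\]

By \eqref{eq:cone}, the twelve functionals $\ell_i(p_{v_i})$, $q_i(p_{v_i})$ cut out the motions of $H$ in $M'$. These have codimension $12$ in $M(H')$, and so codimension $11$ in $M'$. Thus the twelve functionals satisfy exactly one linear relation on $M'$.

For each $i$, the ten functionals with index other than $i$ cut out $F_{v_i}$, on which $\ell_i=0$. So the relation involves $\ell_i(p_{v_i})$ and does not involve $q_i(p_{v_i})$. Hence the six functionals $\ell_i(p_{v_i})$ are dependent, and any five of them are independent. The minors expressing this dependence are linear in $p_{v_i}$ over $k_{v_i}$. By genericity, $\ell_i(x)$ lies in the span of the other five for every $x\in W$.

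It follows that $\Phi=\{u\in M':\ell_1=\dots=\ell_6=0\}$ has codimension five in $M'$ and contains every $F_{v_i}$. The six functionals $q_i(p_{v_i})$ are independent on $\Phi$. Their common kernel is $M(H)$, a hyperplane in $F_{v_1}$, on which $q_1$ is not identically zero by Lemma~\ref{lem:light}. Therefore
\begin{equation}\label{eq:seven}
\dim\,(q_1,\dots,q_6)(\Phi)\ge7.
\end{equation}

We now show that this dimension is at most six. Let $F=M(H'-w)\cap\ker\sigma$. As $w$ has degree one in $H'$, we have $\dim F=\dim M'-2$. Restriction thus identifies $\Phi$ with a subspace of codimension three in $F$. This subspace is given by $y(p_w)=0$ and $q_1(p_w)=0$, where now
\[y(x)=\Bigl(\bigl((L_i-L_1)(x,\cdot)\bigr)_{2\le i\le6},\ \ u_z(x)+L_1(x,p_z)\Bigr).\]
By Lemma~\ref{lem:rank}, we may use Lemma~\ref{lem:linear} at $p_w$. The rank of $(y,q_1)$ is three, so the rank of $y$ is two or three.

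Suppose $y$ has rank two. If all $L_i$ agree on $\Phi$, the dimension in \eqref{eq:seven} is at most five. So we may assume that $L_2\ne L_1$ for some $u\in\Phi$. Put $s=|A_1\cap A_2|$. Some coordinate of $(L_2-L_1)(x,\cdot)$ is then a nonzero linear form in $x$. For every element of $\Phi$, this coordinate vanishes at $p_w$ and on $A_1\cap A_2$. Hence $s\le2$, and $y(\Phi)$ satisfies $s$ independent conditions in $\Hom(W/\C p_w,I)$. So $\dim y(\Phi)\le6-s$.

On $\Phi\cap\ker y$ all $q_i$ coincide. This common quadric vanishes at $z$ and at the $9-s$ points of $A_1\cup A_2\cup\{w\}$, and it is singular at $z$ if $z$ is one of those points. By Lemma~\ref{lem:gp}(b) it ranges over at most $s$ dimensions. The total is at most six.

Suppose $y$ has rank three. Since $q_i(x)-q_1(x)=(L_i-L_1)(x,x)$, every $(y,q_i)$ has the same rank as $(y,q_1)$ at each point. By Lemma~\ref{lem:linear}(b), $y_u$ determines all the $q_i$, so $\dim y(\Phi)\ge7$. Part (c) gives $q_i(x)=\langle m_i(x),y(x)\rangle$, and $E=y(F)^\perp$ has dimension at most two.

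Each $m_i$ has rank at least two, as $q_i$ takes an irreducible value. The tensors $m_i(p_a)\otimes p_a$, $a\in A_i$, lie in $E$, and the nonzero ones are independent. So exactly two are nonzero, and they span $E$. Thus $m_i(W)$ is two-dimensional, and it is the smallest subspace $U\subseteq I^*$ with $E\subseteq U\otimes W$. In particular it does not depend on $i$. On $\Phi$, all the $q_i$ are therefore determined by the image of $y_u$ in the six-dimensional space $\Hom(W/\C p_w,U^*)$. Both cases contradict \eqref{eq:seven}.
\end{proof}

\subsection{Counting edges}
\begin{proof}[Proof of Proposition~\ref{prop:key}]
Give each vertex the charge $6-\deg(v)$. The graph $H$ is independent and has a nontrivial motion, so $|E(H)|\le3|V(H)|-7$ and the total charge is at least $14$. Let every light vertex send $1/5$ to each of its neighbors.

Afterwards no vertex outside $X$ has positive charge. For degree at most seven this follows from Lemmas~\ref{lem:light}--\ref{lem:seven}, and for degree $k\ge8$ the charge is at most $6-4k/5<0$. So if $e$ is the number of edges leaving $X$, then
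\begin{equation}\label{eq:charge}
\sum_{j\in X}(6-\deg(j))+\frac e5\ge14.
\end{equation}

\textbf{Case (P).}
We have $\deg(a)\ge4$. Otherwise all motions of $H-a$ extend, so those vanishing on $T$ satisfy $u_c(p_a)=0$, and genericity of $p_a$ gives $u_c=0$.

We also have $\deg(c)\ge3$. Suppose not. If $ac$ is not an edge, there is a motion supported at $c$ with $u_c(p_a)\ne0$. If $ac$ is an edge, all motions of $H-c$ vanishing on $T$ extend and satisfy $u_a(p_c)=0$, so genericity of $p_c$ gives $u_a=0$. Both are impossible.

Let $h$ be the number of edges leaving $T$, and let $g$ of them end in $\{a,c\}$. Put $s=h+\deg(a)+\deg(c)\ge h+7$. Then $e\le s-2g$, so \eqref{eq:charge} gives $24-s+(s-2g)/5\ge14$. Hence
\[2h+g\le11.\]
Write $\sigma$ as a combination of edge functionals, and evaluate it on the velocities that are trivial on $T$ and zero elsewhere. This gives
\begin{equation}\label{eq:wrench}
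p_a\wedge p_c=\sum_{tj}\omega_{tj}\,p_t\wedge p_j,
\end{equation}
where the sum is over the edges with $t\in T$ and $j\notin T$. Wedging with two points of $T$ shows that the third has an edge with nonzero coefficient. Note also that neither $a$ nor $c$ is adjacent to all of $T$, since $H$ is a counterexample.

Suppose $h\le4$. We can write $T=\{t_1,t_2,t_3\}$ so that $t_2$ and $t_3$ each have only one edge leaving $T$. Wedge \eqref{eq:wrench} with $p_{t_1}$. By Lemma~\ref{lem:gp}(c), these two edges end in the same vertex $b\in\{a,c\}$. So the at most two edges leaving $T$ at $t_1$ avoid $b$. Wedging with $p_b$ shows that their coefficients vanish, a contradiction.

Hence $h=5$ and $g\le1$. Write $\{a,c\}=\{b,b'\}$, where $b$ has no neighbor in $T$. The span of the five bivectors on the right of \eqref{eq:wrench} is defined over $k_b$, so by genericity it contains $W\wedge p_{b'}$. Their wedge products with $p_{b'}$ thus span at most two dimensions. At least four of the five edges avoid $b'$, and by Lemma~\ref{lem:gp}(c) they have a common vertex. It lies in $T$, since a vertex outside $T$ has at most three edges to $T$. This leaves at most one edge for the other two vertices of $T$, a contradiction.

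\medskip
\textbf{Case (A).}
By \eqref{eq:charge}, some $w\in X$ has degree at most four. Its degree is at least three, since a nonzero motion supported at $w$ is not affine on $X$. Let $A=X\setminus\{w\}$, let $B$ be the neighborhood of $w$, and let $F=M(H-w)$. Define $q$ and $y=(y_j)_{j\in B}$ by \eqref{eq:qy}.

The restrictions of the motions of $H$ form the space $F^0$ given by \eqref{eq:local}. It has codimension at most $|B|-3$ in $F$, and $q(F^0)\ne0$. If $F^0=F$, genericity would give $q=0$. So $|B|=4$ and $(y,q)$ has rank one at $p_w$.

If $y=0$ on $F^0$, then $A\cap B=\emptyset$ by \eqref{eq:zero} and Lemma~\ref{lem:gp}(b), and (A) holds with $R=B$. Otherwise $y$ has rank one. By Lemmas~\ref{lem:rank} and~\ref{lem:linear}(a,b), all quadrics in $q(F^0)$ are then reducible. Take the partition $X=T\cup\{b,c\}$ of Lemma~\ref{lem:reducible}. The graph $H+K_T$ has the same motions as $H$. Those vanishing on $T$ satisfy $u_c(p_b)=0$, and one of them is nonzero at both $b$ and $c$. This is a counterexample to (P) with as many vertices as $H$, contrary to our choice.
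\end{proof}

\section{All $3$-rigid graphs}\label{sec:three}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Every $K_5$ is a circuit of the generic rigidity matroid, and the rank at $f$ never exceeds the generic rank. So it suffices to prove the second assertion.

In $\mathcal M$, a clique $K_N$ and three edges from a vertex $v$ to $N$ span all edges from $v$ to $N$. In particular, an $\mathcal M$-independent graph on $n\ge3$ vertices has at most $3n-6$ edges.

Let $G$ be $\mathcal M$-independent but dependent at $f$, with the fewest vertices. On smaller vertex sets, the rank in $\mathcal M$ is then at most the rank at $f$. Choose a vertex $v$ of degree at most five, with neighborhood $N$. Since $G-v$ is independent at $f$, we have $|N|\ge4$, and Lemma~\ref{lem:cone} applies to $F=M(G-v)$.

In case (i), $G-v$ spans a complete graph on four neighbors of $v$ at $f$, and hence also in $\mathcal M$. Then $G$ is $\mathcal M$-dependent. In case (ii), $G-v+K_N$ has rank at most $|E(G-v)|+1$ at $f$, and hence also in $\mathcal M$. So $G$ has $\mathcal M$-rank at most $|E(G-v)|+4<|E(G)|$. Case (iii) contradicts Proposition~\ref{prop:key}(P) for $G-v+K_T$. Case (iv) contradicts Proposition~\ref{prop:key}(A) and the remark after its statement.
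\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
The numbers $i+6j+31k$ with $i,j,k\ge0$ and $i+j+k\le5$ are distinct. Hence $v\mapsto\gamma(t_v)$ is $5$-generic when the $t_v$ are algebraically independent. By Theorem~\ref{thm:generic}, some minor of order $3n-6$ of the rigidity matrix is a nonzero polynomial in the $t_v$, where $n$ is the number of vertices. Its degree in $t_v$ is at most $31\deg(v)$. So it does not vanish on the whole grid $\prod_v\{0,1,\dots,31\deg(v)\}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Pass to a minimally rigid spanning subgraph and apply Corollary~\ref{cor:curve}. Let $b=\lceil\sqrt{6n/31}\,\rceil$. The vertices of degree less than $b$ occupy at most $31(b-1)+1$ points, and there are at most $6n/b$ other vertices. The total is at most $2\sqrt{186n}+1\le28\sqrt n$. By the first paragraph of Section~\ref{sec:all}, one set of at most this size serves for all the graphs.
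\end{proof}

\section{Concluding remarks}\label{sec:conclude}
The number $5$ in Theorem~\ref{thm:generic} cannot be replaced by $1$: the graph $K_{4,6}$ is generically $3$-rigid, but is not infinitesimally rigid at ten general points of a quadric surface \cite{BR}. For curves, quadrics might be the only obstruction.

\begin{problem}
Do generic points of every irreducible space curve that lies on no quadric realize the generic $3$-dimensional rigidity matroid?
\end{problem}

Our proof passes to graphs with additional edges, and does not preserve excluded minors. So it does not decide the following extension of the theorems of \cite{AN} on surfaces.

\begin{problem}
Do boundedly many locations suffice for the generically $3$-rigid graphs in each proper minor-closed class?
\end{problem}

Finally, the construction in Section~\ref{sec:all} gives $c_d(n)=\Omega(\sqrt n)$ for all $d\ge2$, while Theorem~\ref{thm:d} gives $O(n^{2/3})$.

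\begin{problem}
Determine the order of $c_d(n)$ for $d\ge4$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AN} K. Adiprasito and E. Nevo, \emph{Rigidity with few locations}, Israel J. Math. \textbf{240} (2020), 711--723.
\bibitem{AR} L. Asimow and B. Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.
\bibitem{BR} E. D. Bolker and B. Roth, \emph{When is a bipartite graph a rigid framework?}, Pacific J. Math. \textbf{90} (1980), 27--44.
\bibitem{CJT1} K. Clinch, B. Jackson and S. Tanigawa, \emph{Abstract $3$-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture}, Discrete Anal. (2022).
\bibitem{CJT2} K. Clinch, B. Jackson and S. Tanigawa, \emph{Abstract $3$-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization}, Discrete Anal. (2022).
\bibitem{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988), 135--155.
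\bibitem{FJ} Z. Fekete and T. Jord\'an, \emph{Rigid realizations of graphs on small grids}, Comput. Geom. \textbf{32} (2005), 216--222.
\bibitem{Gluck} H. Gluck, \emph{Almost all simply connected closed surfaces are rigid}, Geometric Topology, Lecture Notes in Math. 438, Springer, 1975, 225--239.
\bibitem{Graver} J. E. Graver, \emph{Rigidity matroids}, SIAM J. Discrete Math. \textbf{4} (1991), 355--368.
\bibitem{Kiraly} Cs. Kir\'aly, \emph{Rigid realizations of graphs with few locations in the plane}, European J. Combin. \textbf{94} (2021).
\bibitem{Nec} \`E. I. Nechiporuk, \emph{On a Boolean function}, Soviet Math. Dokl. \textbf{7} (1966), 999--1000.
\bibitem{TW} T.-S. Tay and W. Whiteley, \emph{Generating isostatic frameworks}, Structural Topology \textbf{11} (1985), 21--69.
\bibitem{Max} \emph{A proof of Graver's maximality conjecture}, preprint, arXiv:2612.32313 (2026).
\end{thebibliography}
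\end{document}
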